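\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cA{\mathcal{A}}
\def\hcA{\hat{\mathcal{A}}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Homogeneous Poisson brackets with arbitrary leading coefficient]{Flat connections and local structure of homogeneous Poisson brackets with arbitrary leading coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlet and Casati associated $k$ flat connections with a homogeneous local Poisson bracket of degree $k$ in one independent variable, assuming that its leading coefficient is invertible. We prove flatness for every leading coefficient and any number of independent variables, the connections becoming representations of a Lie algebroid. In one variable, the bracket restricts to a nondegenerate bracket on each leaf of this algebroid, and in general no other constant combination of the connections is flat. We also show that first-order data along a transversal which satisfy the Jacobi identity there determine a germ of Poisson bracket, unique up to point transformations. A Darboux theorem with an optimal threshold follows.
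\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The homogeneous local Poisson brackets of Dubrovin and Novikov~\cite{dn84} are defined on maps $u\colon\R^D\to M$ into an $n$-dimensional manifold by
\begin{equation}\label{bracket}
\{u^i(x),u^j(x')\}=P^{ij}\delta(x-x'),\qquad P^{ij}=\sum_{|\alpha|\le k}P^{ij}_\alpha\,\partial^\alpha ,
\end{equation}
where each term of $P$ contains exactly $k$ derivatives. Their structure problem asks what skew-symmetry and the Jacobi identity mean geometrically on $M$.

The known structure theorems for arbitrary $k$ assume that $D=1$ and that the leading coefficient $g$ is invertible. The bracket then defines $k$ standard connections $\nabla^{(0)},\dots,\nabla^{(k-1)}$. Doyle~\cite{d93} and Pot\"emin~\cite{p91} showed that the first is flat and symmetric. Carlet and Casati~\cite{cc} found $k$ constant affine combinations $\nabla^{[0]},\dots,\nabla^{[k-1]}$ which are all flat. Recently Casati and Vitolo~\cite{cv} proved Mokhov's conjecture that, for $k\ge2$, the operator factors as $\partial\circ R\circ\partial$ in the flat coordinates of $\nabla^{(0)}$. Both~\cite{cc} and~\cite{cv} use a formal Poincar\'e lemma which needs $g^{-1}$. Among the questions left open in~\cite{cc} are the degenerate case and the origin of the constants in $\nabla^{[s]}$.

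Here we remove both assumptions from the theorem of~\cite{cc}. The connections arise by testing the bracket, at constant maps, on covectors which are polynomial in $x$, and this accounts for the constants. For $D=1$ we show that every bracket is foliated by nondegenerate ones, and that the list of $k$ flat connections cannot be enlarged. We then solve the inverse problem: it is enough to impose the Jacobi identity along a transversal, and the resulting data determine the bracket nearby.

Section~2 contains the statements, which are proved in Sections~3 and~4. Section~5 gives examples and a Darboux theorem for $D\ge2$. Section~6 says what remains open.

\begin{remark}
Degenerate and multidimensional brackets have mostly been studied for $k=1$. For $k=D=1$ the degenerate Jacobi equations, which contain part (a) of our Main Theorem, are due to Grinberg~\cite{g85}. In that case Bogoyavlenskij~\cite{b07} studied the foliation when $g$ has constant rank, and Savoldi~\cite{s16} treated small $n$. For $k=1$ and $D\ge2$, see the Darboux theorem of Mokhov~\cite{m08} and the classification results in~\cite{fls}.
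\end{remark}

\begin{remark}
Several of our tools are borrowed. The complex of Section~\ref{flat} is the first page of the spectral sequence of~\cite{cc}, obtained here as a quotient. The argument by lowest jet degree in Section~\ref{leaves} is in the spirit of~\cite{cc,cv}. Theorem~\ref{recon} is modelled on the splitting theorems of Weinstein~\cite{w83} and Frejlich--M\u{a}rcu\c{t}~\cite{fm}. Its proof uses Moser's path method, the Euler-like vector fields of Bursztyn, Lima and Meinrenken~\cite{blm}, and a boundary two-form of the kind familiar from the BV--BFV formalism~\cite{cmr}.
\end{remark}

\section{Statement of the results}

Let $k,D\ge1$. In a chart of $M$, let $\cA$ be the algebra of polynomials in the derivatives $u^{i,\alpha}$, $\alpha\ne0$, with coefficients smooth in $u$, graded by $\deg u^{i,\alpha}=|\alpha|$. We consider skew-adjoint operators~\eqref{bracket} with $\deg P_\alpha^{ij}=k-|\alpha|$. The symbol
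\[
g^{ij}(u,\xi)=\sum_{|\alpha|=k}P^{ij}_\alpha(u)\,\xi^\alpha
\]
satisfies $g^{ji}=(-1)^{k+1}g^{ij}$. Its rank is arbitrary and may vary with $u$. We call $P$ \emph{nondegenerate} if for each $u$ the matrix $g(u,\xi)$ is invertible for some $\xi$.

\subsection{The connections}

Let $P'[v]$ be the variation of $P$ at a constant map $u$ in a compactly supported direction $v(x)$. Define $B$ by
\begin{equation}\label{defB}
\int a_i\,P'[v]^{ij}\,b_j\,dx=\int v^l\,B_l(a,b)\,dx .
\end{equation}
For each $u$, this is a skew-symmetric bidifferential operator with constant coefficients, homogeneous of order $k$.

Let $E_s\to M$ be the bundle whose fibre at $u$ consists of the homogeneous polynomial maps $\R^D\to T_u^*M$ of degree $s$. Then $B(E_r,E_s)\subset E_{r+s-k}$. For sections $a,a'$ of $E_k$ and $b$ of $E_s$, with $0\le s<k$, put
\begin{equation}\label{structure}
\begin{gathered}
\rho(a)=g(u,\partial)a\in\Gamma(TM),\qquad
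[a,a']=\rho(a)(a')-\rho(a')(a)-B(a,a'),\\
\nabla^{[s]}_ab=\rho(a)(b)-B(a,b),
\end{gathered}
\end{equation}
where vector fields act on components in the chart.

We make this explicit for $D=1$. As in~\cite{cc}, let $h^{ij}_{(t)l}$ be the coefficient of $u^{l,k-t}\partial^t$ in $P^{ij}$ for $t<k$, and let $h^{ij}_{(k)l}=\partial g^{ij}/\partial u^l$. Then
\[
B_l(a,b)=\sum_{t=0}^k h^{ij}_{(t)l}\,(-\partial)^{k-t}\bigl(a_i\,\partial^tb_j\bigr).
\]
Identify $T^*M$ with $E_s$ through multiplication by $x^s/s!$ for $s<k$, and by $(-1)^{k+1}x^k/k!$ for $s=k$. Differentiating the monomials gives
\begin{equation}\label{oneD}
\begin{gathered}
\rho(du^i)=g^{im}\frac{\partial}{\partial u^m},\qquad
\nabla^{[s]}_{du^i}du^j=b^{ij}_{[s]l}\,du^l,\\
b^{ij}_{[s]l}=\sum_{t=0}^s(-1)^t\binom{k+s-t}{k}h^{ij}_{(t)l}.
\end{gathered}
\end{equation}
The identity $\partial B(a,a')=B(\partial a,a')+B(a,\partial a')$ gives
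\[
[du^i,du^j]=\bigl(b^{ij}_{[k-1]l}-b^{ji}_{[k-1]l}\bigr)du^l .
\]
If $g$ is invertible, then $\rho$ identifies $E_k$ with $TM$, and $-g_{im}b^{ml}_{[s]j}$ are the Christoffel symbols $\Gamma^l_{[s]ij}$ of~\cite{cc}. So in that case $\nabla^{[s]}$ is the connection of Carlet and Casati, acting on covectors.

\begin{maintheorem}
Let $P$ be any homogeneous local Poisson bracket of degree $k\ge1$ in $D\ge1$ independent variables.
\begin{enumerate}[(a)]
\item The operations~\eqref{structure} do not depend on the chart. They make $E_k$ a Lie algebroid, and the connections $\nabla^{[0]},\dots,\nabla^{[k-1]}$ are flat:
\[
[\nabla^{[s]}_a,\nabla^{[s]}_{a'}]=\nabla^{[s]}_{[a,a']}.
\]
\item Let $L$ be a leaf of this algebroid. If $D=1$, then $P$ restricts to a nondegenerate homogeneous Poisson bracket $P_L$ on maps into $L$, and the $\nabla^{[s]}$ induce the connections of $P_L$. If $D\ge2$, then $P$ restricts to a nondegenerate bracket provided that for each $u\in L$ there is a $\xi$ with $\im g(u,\xi)=T_uL$.
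\item For every $k$ there is a nondegenerate bracket with $D=1$ for which a constant affine combination of the standard connections is flat only if its coefficients are those of one of $\nabla^{[0]},\dots,\nabla^{[k-1]}$.
\end{enumerate}
\end{maintheorem}

Recall that the leaves of a Lie algebroid are immersed submanifolds which partition $M$ and have tangent spaces $\im\rho$, see~\cite{f02}. Here $\im\rho=\sum_\xi\im g(u,\xi)$.

\begin{remark}
For $D=1$, part (b) makes the results of~\cite{d93,p91,cv} applicable to every bracket: each leaf is an affine manifold, on which the bracket factors as $\partial\circ R\circ\partial$ if $k\ge2$. In part (c) the connections are affinely independent, since a dependence would give a whole line of coefficients with flat combination. Thus brackets which are generic in the sense of~\cite{cc} exist in every degree.
\end{remark}

\subsection{Reconstruction from a transversal}

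Let $\hcA$ be obtained from $\cA$ by adjoining odd variables $\theta_i^\alpha$ of degree $|\alpha|$. It is bigraded by the $\theta$-degree and the degree. Let $Q=D_P$ be the odd derivation which commutes with total derivatives and satisfies
\[
Qu^i=P^{ij}\theta_j,\qquad Q\theta_l=\frac{\delta}{\delta u^l}\,\frac12\int\theta_iP^{ij}\theta_j .
\]
We use the following standard facts~\cite{lz11,ccs}. The derivation $Q$ is compatible with point transformations, under which $\theta$ is a covector. The operator $P$ is Poisson if and only if $Q^2=0$. In general $Q^2$ is the derivation of the trivector $[P,P]$, up to a factor, so that
\begin{equation}\label{trivector}
Q^2\theta_l=-\frac13\,\frac{\delta}{\delta u^l}\int\theta_i\,Q^2u^i .
\end{equation}

A submanifold $T$ through $p\in M$ is a \emph{transversal at $p$} if, for some $\xi$, the form $g(p,\xi)$ is nondegenerate on the conormal space of $T$. There is always one of dimension $n-\max_\xi\operatorname{rank}g(p,\xi)$. Choose coordinates $u=(w^a,v^r)$ with $T=\{w=0\}$. Let $I\subset\hcA$ be the ideal generated by all $w^{a,\alpha}$, including $w^a$. Let $J$ be generated by $I$ and all $Qw^{a,\alpha}$.

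We say that a skew-adjoint $P$ satisfies the \emph{Jacobi identity along $T$} if
\begin{equation}\label{jacT}
Q^2u^i\in I,\qquad Q^2\theta_i\in J .
\end{equation}
We say that $P$ and $\tilde P$ \emph{agree along $T$} if $Qu^i\equiv\tilde Qu^i \bmod I$ and $Q\theta_i\equiv\tilde Q\theta_i\bmod J$. Since $QI^2\subset I$ and $QI\subset J$, both notions depend only on the coefficients modulo $I^2$.

\begin{theorem}\label{recon}
Let $P$ be a skew-adjoint homogeneous operator of degree $k\ge1$, and let $T$ be a transversal at $p$. If $P$ satisfies the Jacobi identity along $T$, then near $p$ there is a homogeneous Poisson bracket of degree $k$ which agrees with $P$ along $T$. Any two such brackets are related by a local diffeomorphism of $M$ fixing $T$ pointwise.
\end{theorem}

If $P$ is nondegenerate we may take $T=\{p\}$. Then~\eqref{jacT} is a finite system of algebraic equations for the values of $g$ and $B$ at $p$.

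\section{Proof of the main theorem}

\subsection{Flatness}\label{flat}

\begin{lemma}
The ideal of $\hcA$ generated by the $u^{i,\alpha}$ with $\alpha\neq0$ and the $\theta_i^\alpha$ with $|\alpha|>k$ is stable under $Q$.
\end{lemma}

\begin{proof}
A monomial of $\theta$-degree $q$ outside this ideal has degree at most $qk$. For the generators listed, $Qu^{i,\alpha}$ has $\theta$-degree $1$ and degree greater than $k$, while $Q\theta_i^\alpha$ has $\theta$-degree $2$ and degree greater than $2k$.
\end{proof}

Regard $\theta_i^\alpha$ as the linear form $a\mapsto\partial^\alpha a_i(0)$ on $E=E_0\oplus\dots\oplus E_k$. In the quotient by this ideal, each $\theta^\alpha$ transforms as a covector. The quotient is therefore $\Gamma(\bigwedge E^*)$, independently of the chart. By~\eqref{defB}, the induced differential is
\begin{equation}\label{CE}
Qu=g(u,\partial)\theta,\qquad Q\theta^\alpha=\tfrac12\,\partial^\alpha B(\theta,\theta),
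\end{equation}
where total derivatives no longer act on the coefficients.

A derivation of $\Gamma(\bigwedge E^*)$ of degree one and square zero is the Chevalley--Eilenberg differential of a Lie algebroid structure on $E$, see~\cite{v97}. By~\eqref{CE}, the anchor is $\rho$ on $E_k$ and zero on the other summands, and the bracket of constant sections is $-B$.

Since $B(E_k,E_s)\subset E_s$, the summand $E_k$ is a subalgebroid. For $s<k$, the bracket of sections $a$ of $E_k$ and $b$ of $E_s$ is $\nabla^{[s]}_ab$. Flatness is the Jacobi identity for $a,a',b$. This proves (a).

\subsection{Restriction to a leaf}\label{leaves}

Choose coordinates $(w^a,v^r)$ in which a small piece of $L$ is $\{v=0\}$. A bar will mean that $v$ and all its derivatives are set to zero. The rows $\bar g^{rj}$ vanish. At each point, the rows $\bar g^{aj}(\xi)$ are linearly independent over $\R[\xi]$. For $D=1$ this is automatic, and for $D\ge2$ it is the hypothesis in (b).

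\begin{lemma}
The elements $R^r=\overline{Qv^r}$ vanish.
\end{lemma}

\begin{proof}
Write $Qv^r=R^r+\sum v^{r',\alpha}S^r_{r',\alpha}$. From $Q^2v^r=0$ we get
\begin{equation}\label{leafeq}
\overline{QR^r}+\sum(\partial^\alpha R^{r'})\,\bar S^r_{r',\alpha}=0 .
\end{equation}
Let $\deg_u$ count the factors $u^{i,\alpha}$ with $\alpha\ne0$. Suppose that the $R^r$ do not all vanish. Let $m$ be the least value of $\deg_u$ occurring in them, and let $R^r_m$ be the corresponding components. We have $m\ge1$ because $\bar g^{rj}=0$.

Total derivatives do not lower $\deg_u$. Hence the component of~\eqref{leafeq} with $\deg_u=m-1$ is
\[
\sum_{a,\ \alpha\ne0}\bigl(\bar g^{aj}(\partial)\theta_j^\alpha\bigr)\,\frac{\partial R^r_m}{\partial w^{a,\alpha}}=0 .
\]
The linear forms in parentheses are linearly independent at each point. They involve only derivatives of $\theta$ of order greater than $k$, and these do not occur in $R^r$. So all the derivatives $\partial R_m^r/\partial w^{a,\alpha}$ with $\alpha\neq0$ vanish. As $m\ge1$, this gives $R^r_m=0$ for all $r$, a contradiction.
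\end{proof}

Thus $\bar P^{rj}=0$, and $\bar P^{jr}=0$ by skew-adjointness. So $P$ restricts to $P_L=(\bar P^{ab})$. The derivation $Q$ descends to the quotient by all $v^{r,\alpha}$, where it acts on $w^a$ and $\theta_a$ as $D_{P_L}$. Therefore $P_L$ is Poisson. Its symbol is invertible whenever $\im g(u,\xi)=T_uL$.

For $D=1$, the coefficient $\bar b^{ij}_{[s]a}$ vanishes if $i$ or $j$ is a $v$-index, and otherwise it is the corresponding coefficient of $P_L$. Hence restriction of one-forms to $L$ intertwines the connections. This proves (b).

\subsection{No other combination is flat}

Let $\mathfrak f$ be a Lie algebra with a nondegenerate invariant symmetric form and an invertible skew derivation $\Lambda$. Identify $\mathfrak f^*$ with $\mathfrak f$. For $u$ near $0\in\mathfrak f$ put
\[
A=(\Lambda-\ad u)^{-1},\qquad P=\partial\,(A\,\partial)^{k-1}.
\]
The operators $\partial$ and $\Lambda-\ad u$ are compatible Hamiltonian operators, because $\partial$ and $\Lambda$ define two-cocycles of the current algebra of $\mathfrak f$. For a compatible pair $J_0,J_1$ with $J_0$ invertible, all the operators $J_1(J_0^{-1}J_1)^m$ are Hamiltonian~\cite{ff,dorf}. So $P$ is a homogeneous Poisson bracket of degree $k$, with $g=A^{k-1}$.

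At a constant map, $A\partial$ is self-adjoint and $A'[v]=A(\ad v)A$. Hence
\begin{align*}
P'[v]&=\sum_{j=1}^{k-1}(A\partial)^{k-j}\circ\ad v\circ(A\partial)^j,\\
-B(a,b)&=\sum_{j=1}^{k-1}\bigl[(A\partial)^{k-j}a,(A\partial)^jb\bigr].
\end{align*}
Take $a=A^{1-k}X\,x^k/k!$, so that $\rho(a)=X$, and take $b=Z\,x^s/s!$. We find $\nabla^{[s]}=d+\Gamma_s$, where
\[
\Gamma_s(X)Z=\sum_{j=1}^s\binom sj\,[A^{1-j}X,A^jZ].
\]
In particular, if $\Lambda X=\lambda X$ and $\Lambda Z=\lambda'Z$, then at $u=0$
\begin{equation}\label{eigen}
\Gamma_s(X)Z=\frac{(1+\lambda/\lambda')^s-1}{\lambda}\,[X,Z].
\end{equation}

The standard connections and the $\nabla^{[s]}$ are related by an invertible triangular matrix. So it suffices to consider $\Gamma=\sum_{s<k}a_s\Gamma_s$ with $\sum a_s=1$. Since each $\Gamma_s$ is flat, the curvature of $\Gamma$ is
\[
R=\Gamma\wedge\Gamma-\sum_s a_s\,\Gamma_s\wedge\Gamma_s .
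\]

For $t_1,t_2>1$, let $\mathfrak n(t_1,t_2)$ be the algebra of strictly upper triangular $4\times4$ matrices. Equip it with the derivation whose eigenvalues on $e_{12},e_{23},e_{34}$ are
\[
\lambda_1=t_1(t_2-1),\qquad\lambda_2=t_1-1,\qquad\lambda_3=1 .
\]
Let $\mathfrak n$ be the direct sum of these algebras over $t_1,t_2\in\{2,\dots,k+1\}$. Take $\mathfrak f=\mathfrak n\ltimes\mathfrak n^*$, with the duality pairing and the induced derivation, which is skew and invertible.

Put $\chi(t)=\sum a_st^s$. In each summand $[e_{12},e_{34}]=0$, so~\eqref{eigen} gives, at $u=0$,
\begin{align*}
\lambda_1\lambda_2\,R(e_{12},e_{23})e_{34}
&=\Bigl((\chi(t_1)-1)(\chi(t_2)-1)-\sum_sa_s(t_1^s-1)(t_2^s-1)\Bigr)e_{14}\\
&=\bigl(\chi(t_1)\chi(t_2)-\chi(t_1t_2)\bigr)e_{14}.
\end{align*}
The last polynomial has degree less than $k$ in each variable. If $R=0$ it vanishes on a $k\times k$ grid, hence identically. Then $a_sa_{s'}=0$ for $s\ne s'$, so one $a_s$ equals $1$ and the others vanish. This proves (c) and completes the proof of the Main Theorem. \qed

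\section{Proof of the reconstruction theorem}

In this section all coefficients are germs at $p$. After a linear change of the independent variables, the covector in the definition of a transversal is $e_1=(1,0,\dots,0)$. We write $x$ for $x_1$ and $y$ for the other variables. All derivations and automorphisms below are bihomogeneous and commute with the $y$-derivatives. Commutators are graded.

Each bihomogeneous component of $\hcA$ is a free module of finite rank over the functions of $u$. This has two consequences.
\begin{itemize}
\item[(G)] Suppose that a system of free generators contains the $w^{a,\alpha}$. If we keep these and change the others by elements of $I$ of the same bidegree, we again obtain free generators. Indeed, the linear part of the change at $p$ is unipotent.
\item[(F)] Let $Y_t$, $0\le t\le1$, be a smooth family of derivations of bidegree $(0,0)$ with values in $I$. On each component it is a linear lift of a vector field vanishing on $T$. So it has a flow of automorphisms, with $\dot\Phi_t=\Phi_tY_t$ and $\Phi_0=1$, and $\Phi_t\equiv1\bmod I$. If a family of derivations satisfies $\dot Z_t=[Z_t,Y_t]$, then $\Phi_1Z_1\Phi_1^{-1}=Z_0$.
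\end{itemize}

\subsection{Adapted generators}

Put $\psi^{a,\alpha}=Qw^{a,\alpha}$. Let $z$ stand for the list consisting of all $v^{r,\alpha}$, all $\theta_r^\alpha$, and the $\theta_a^\alpha$ with $\alpha_1<k$. Since $g^{ab}(u,e_1)$ is invertible, we can solve for $\theta_a^{\alpha+ke_1}$ in terms of $w,\psi,z$, by induction on the order and then on the number of $x$-derivatives. So $(w,\psi,z)$ is a system of free generators, and $J$ is generated by the $w$ and the $\psi$.

By~\eqref{jacT}, $Q$ preserves $J$ and induces on $\cC=\hcA/J$ a derivation $Q_T$ with $Q_T^2=0$. Identify $\cC$ with the subalgebra generated by $z$, and define odd derivations by
\[
Q^0w=\psi,\quad Q^0\psi=0,\quad Q^0z=Q_Tz;\qquad \iota\psi=w,\quad\iota w=\iota z=0 .
\]
Then $(Q^0)^2=0$. The derivation $\cE=[Q^0,\iota]$ generates the rescalings $m_t\colon(w,\psi,z)\mapsto(tw,t\psi,z)$. These objects depend on the choice of $z$, which we now improve.

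\begin{lemma}\label{adapted}
The generators $z$ can be changed by elements of $I$ so that $Q-Q^0$ has values in $I$. If $P$ is Poisson, they can be so changed that $Q=Q^0$.
\end{lemma}

\begin{proof}
Write $Qz\equiv Q_Tz+r_1+r_2\bmod I$, where $r_j$ is independent of the $w$ and has degree $j$ in the $\psi$. We have $Q\iota r_j\equiv jr_j\bmod I$ and $Q\psi\in I$. So replacing $z$ by $z-\iota(r_1+r_2/2)$ proves the first claim.

Now let $Q^2=0$. Then $[Q,\iota]=\cE+Y$, where $Y$ kills $w$ and $\psi$, and $Yz=\iota Qz\in I$. The family $Y_t=t^{-1}m_tYm_t^{-1}$ is smooth up to $t=0$. For $Z_t=\cE+tY_t$ we have $\dot Z_t=[\cE,Y_t]=[Z_t,Y_t]$. By (F), $[Q,\iota]$ is the Euler derivation of the generators $(w,\psi,\Phi_1^{-1}z)$. It commutes with $Q$, so it kills $Q\Phi_1^{-1}z$. These elements are therefore independent of $w$ and $\psi$ in the new generators, which is the second claim.
\end{proof}

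From now on we use such generators.

\begin{lemma}\label{homotopy}
Let $\Delta$ be a derivation with values in $J$ which kills $w$ and $\psi$. Then
\[
\cH\Delta=\int_0^1[\iota,m_t\Delta m_t^{-1}]\,\frac{dt}t
\]
kills $w$ and $\psi$, has values in $I$, and satisfies $\Delta=[Q^0,\cH\Delta]+\cH[Q^0,\Delta]$. If $\Delta$ has values in $I$, then $\cH\Delta$ has values in $I^2$.
\end{lemma}

\begin{proof}
The family $\Delta_t=m_t\Delta m_t^{-1}$ is smooth and vanishes at $t=0$. The formula follows by integrating
\[
t\dot\Delta_t=[\cE,\Delta_t]=[Q^0,[\iota,\Delta_t]]+[\iota,[Q^0,\Delta_t]].
\]
The other claims follow from $[\iota,\Delta_t]z=\iota\,m_t(\Delta z)$, together with $\iota\hcA\subset I$ and $\iota I\subset I^2$.
\end{proof}

\subsection{Existence}

The derivation $Q^0$ squares to zero. We construct a total derivative and odd coordinates for which it is the derivation of a bivector.

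Let $\partial^0$ act as $\partial_x$ on $w$ and $\psi$, and on $z$ as the derivation that $\partial_x$ induces on $\cC$. It commutes with $Q^0$. Put
\[
\mu=\cH(\partial_x-\partial^0),\qquad\partial'=\partial^0+[Q^0,\mu].
\]
Then $\partial'$ commutes with $Q^0$ and equals $\partial_x$ on the $w$. By Lemma~\ref{homotopy}, $\partial'-\partial_x$ has values in $I$.

Let $d$ be the odd de Rham differential of $\hcA$. Derivations act on forms by graded commutation with $d$. We write $\simeq$ for equality modulo $y$-divergences. Put $\omega=d\theta_i\,du^i$. For any odd derivation $X$,
\begin{equation}\label{cartan}
X\omega=-d\bigl(du^i\,X\theta_i+d\theta_i\,Xu^i\bigr).
\end{equation}
For $X=Q$, the one-form in parentheses differs from $d(\frac12\theta P\theta)$ by a total divergence. Hence
\[
Q\omega\simeq\partial_xW,
\]
where $W$ is an exact two-form of $\theta$-degree $2$ and degree $k-1$.

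By~\eqref{jacT} and~\eqref{trivector}, $Q^2u^i\in I$ for all $i$ and $Q^2\theta_r\in I$ for the $v$-indices $r$. So $Q^2\omega$ restricts to zero on $\hcA/I$, and there $\partial_xQW\simeq0$. The algebra $\hcA/I$ is the free differential algebra in $v$ and $\theta$. Its horizontal complex is exact below the top degree on forms of positive vertical degree~\cite{a92}. It follows that $QW\simeq0$ on $\hcA/I$.

Let $\omega_T$ and $W_T$ be the restrictions to $\cC$, regarded as forms in the generators $z$. We have shown that $Q^0\omega_T\simeq\partial^0W_T$ and $Q^0W_T\simeq0$. Therefore the form $\omega'=\omega_T+\mu W_T$ satisfies
\begin{equation}\label{descent}
Q^0\omega'\simeq\partial^0W_T+[Q^0,\mu]W_T=\partial'W_T .
\end{equation}
As $\mu$ has bidegree $(-1,1-k)$, the form $\omega'$ has $\theta$-degree $1$ and degree $0$. It is closed, so
\[
\omega'=d\theta_i'\,du^i,\qquad\theta'=S(u)\theta,
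\]
for some matrix $S$.

We claim that $S=1$ on $T$. On $\hcA/I$ we have $\omega'=\omega$ and $W_T=W$, because $\mu$ has values in $I$ and forms of degree less than $k$ do not involve $\psi$. The first equality gives $\theta'_r=\theta_r$ on $T$ for the $v$-indices. The second, with~\eqref{descent}, gives $Q^0\omega'\simeq Q\omega$ on $\hcA/I$. Now fix $u$ to be a constant map with value in $T$, and set all $y$-derivatives to zero. Since $Q^0u\equiv Qu\bmod I$, we obtain
\[
(d\theta'_a-d\theta_a)\,g^{aj}(u,e_1)\,d\theta_j^{ke_1}=0 .
\]
The matrix $g^{ab}(u,e_1)$ is invertible, so the claim follows.

By (G), the derivatives of $u$ and $\theta'$ with respect to $\partial'$ and $\partial_y$ are free generators. In these generators $Q^0$ commutes with the total derivatives. By~\eqref{cartan} and~\eqref{descent}, the form $du^i\,Q^0\theta'_i+d\theta'_i\,Q^0u^i$ is closed modulo total divergences. It has $\theta$-degree $2$. Cartan's formula for the Euler field of the $\theta$-degree then shows that it equals $d(\frac12\theta_i'Q^0u^i)$ modulo divergences. Thus $Q^0u$ and $Q^0\theta'$ are the variational derivatives of a bivector of degree $k$.

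Let $\Xi$ be the automorphism taking the standard generators to the new ones. We have proved that $\Xi^{-1}Q^0\Xi=D_{\tilde P}$ for a skew-adjoint homogeneous operator $\tilde P$. It is Poisson because $(Q^0)^2=0$. Finally, $\Xi u=u$ and $\Xi\equiv1\bmod I$, while $Q^0\equiv Q\bmod I$ and $Q^0I\subset J$. Hence $\tilde P$ agrees with $P$ along $T$.

\subsection{Uniqueness}

Let $P$ and $\tilde P$ be Poisson and agree along $T$. They have the same $J$ and $Q_T$. Choose generators for each as in the second part of Lemma~\ref{adapted}. The automorphism $\Psi\colon(w,\tilde\psi,\tilde z)\mapsto(w,\psi,z)$ satisfies $\Psi\tilde Q=Q\Psi$ and $\Psi\equiv1\bmod I$. We first correct it so that it commutes with $\partial_x$.

The derivation $\Delta=\Psi\partial_x\Psi^{-1}-\partial_x$ commutes with $Q$, kills $w$ and $\psi$, and has values in $I$. By Lemma~\ref{homotopy}, $\Delta=[Q,\nu]$, where $\nu=\cH\Delta$ has values in $I^2$. Put $Z_t=\partial_x+t\Delta$. By (G), the elements $Z_t^s\theta_i$, $s\ge0$, and their $y$-derivatives freely generate $\hcA$ over $\cA$. So we can define an $\cA$-linear odd derivation $\sigma_t$, of bidegree $(-1,-k)$, by
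\[
\sigma_t\theta=0,\qquad\sigma_t(Z_t^{s+1}\theta)=Z_t\,\sigma_t(Z_t^s\theta)-\nu(Z_t^s\theta).
\]
It has values in $I^2$ and satisfies $[Z_t,\sigma_t]=\nu$. Then $Y_t=[Q,\sigma_t]$ has values in $I$, commutes with $Q$, and satisfies $[Z_t,Y_t]=[Q,\nu]=\dot Z_t$. By (F), $\Phi=\Phi_1\Psi$ commutes with all total derivatives, and
\[
\Phi\tilde Q=Q\Phi,\qquad\Phi\equiv1\bmod I .
\]

By homogeneity, $\Phi u=\phi(u)$ and $\Phi\theta=S(u)\theta$, where $\phi$ fixes $T$ pointwise and $S=1$ on $T$. The leading terms of $\Phi\tilde Qu=Q\phi(u)$ give $d\phi\cdot g=g$ on $T$. The image of $g(u,e_1)$ and the tangent space of $T$ span $T_uM$, so $d\phi=1$ along $T$. After transforming $\tilde P$ by $\phi$, we may therefore assume that $\phi$ is the identity, still with $S=1$ on $T$.

It remains to show that $S=1$ near $p$. The equation $\Phi\tilde Qu=Qu$ says that $P=\tilde P\circ S$. By skew-adjointness, also $P=S^t\circ\tilde P$. Set all $y$-derivatives to zero, so that the notation of~\eqref{oneD} applies. Put $\epsilon_i=(-1)^{k+1}\theta^k_i$, and let $h(\epsilon)$ be the matrix $h^{ij}_{(0)l}\epsilon_i$. From $P=S^t\circ\tilde P$ we get $\tilde h(S\epsilon)=h(\epsilon)$. Modulo derivatives of $u$, formula~\eqref{CE} reads
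\[
Qu=\rho(\epsilon),\qquad Q\theta=-h(\epsilon)\theta+(\text{terms without }\epsilon).
\]
The terms containing $\epsilon$ in $Q(S\theta)=\Phi\tilde Q\theta$ therefore give
\[
\rho(\epsilon)(S)=S\,h(\epsilon)-h(\epsilon)\,S .
\]
This is a linear homogeneous differential equation for $S-1$ along the integral curves of the fields $\rho(c_a\,dw^a)$, with $c_a$ constant. The curves starting on $T$ fill a neighbourhood of $p$, because $g^{ab}(p,e_1)$ is invertible. Hence $S=1$ and $P=\tilde P$. This proves Theorem~\ref{recon}. \qed

\section{Examples and a Darboux theorem}

\subsection{Degenerate Poisson brackets}

The known two-component bracket~\cite{g85,s16}
\[
P=\begin{pmatrix}\partial&-v_x/w\\ v_x/w&0\end{pmatrix}
\]
has $\rho(dv)=0$ but $\nabla^{[0]}_{dv}dw=dv/w$. So the connections in (a) need not come from ordinary connections on $M$, and $P$ need not be a product of a bracket on the leaf and a bracket on a transversal.

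The condition for $D\ge2$ in (b) cannot be dropped. Take $D=2$, $k=1$ and $n=5$. Let the nonzero entries of $P$ on or above the diagonal be
\[
P^{13}=\partial_1,\qquad P^{23}=\partial_2,\qquad P^{45}=\partial_2u^1-\partial_1u^2 .
\]
The last expression Poisson commutes with all fields, so the Jacobi identity holds. The leaves are the level sets of $(u^4,u^5)$, and $P$ does not restrict to them.

\subsection{Nondegenerate Poisson brackets in several variables}

For $D\ge2$ the symbol at one point often determines the whole germ.

\begin{theorem}\label{darboux}
Let $P$ be a homogeneous Poisson bracket of degree $k$ with $\det g(p,\xi)\not\equiv0$. Let $m$ be the largest order of a pole of $g(p,\xi)^{-1}$ along a hyperplane in $\C^D$, with $m=0$ if there is no such pole. If
\[
3m\le2k-2,
\]
then $P$ has constant coefficients in suitable coordinates near $p$. For each $k\ge2$ this bound on $m$ is optimal.
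\end{theorem}

\begin{proof}
For $D=1$ we have $m=k$, so the hypothesis forces $D\ge2$. Take $T=\{p\}$ and use the notation of Section~4. If $Q_T=0$, then $P$ agrees along $T$ with the constant operator $g(p,\partial)$, and Theorem~\ref{recon} applies. So we prove that $Q_T=0$.

The algebra $\cC$ is freely generated by the $y$-derivatives of $\Theta=(\theta,\partial_x\theta,\dots,\partial_x^{k-1}\theta)$. In it we have
\[
\partial_x\Theta=C(\partial_y)\Theta,\qquad Q_T\Theta=\tfrac12c(\Theta,\Theta).
\]
Here $C(\eta)$ is a block companion matrix on $V=(\C^n)^k$, and $c$ is a skew bidifferential operator with polynomial symbol $c(\eta_1,\eta_2)\colon V\otimes V\to V$. Number the blocks $0,\dots,k-1$. The component of $c$ from blocks $s_1,s_2$ to block $s_3$ is homogeneous of degree $k+s_3-s_1-s_2$. If $f(\xi_1,\eta)$ is the least common denominator of $g(p,\xi)^{-1}$, then $f(\partial)\theta=0$ in $\cC$. Hence $f(C(\eta),\eta)=0$.

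Put $\eta_3=\eta_1+\eta_2$. Let $C_1,C_2,C_3$ denote composition with $C(\eta_j)$ in the first argument, the second argument and the value, respectively. Since $Q_T$ commutes with $\partial_x$, we have $(C_1+C_2-C_3)c=0$.

Near a generic $(\eta_1,\eta_2)$, decompose $c$ according to the generalized eigenspaces of the three matrices. A component can be nonzero only if its eigenvalues satisfy
\[
\lambda_1(\eta_1)+\lambda_2(\eta_2)=\lambda_3(\eta_1+\eta_2)
\]
identically. Differentiating shows that the three differentials $d\lambda_j$ are equal and constant. By homogeneity, the $\lambda_j$ are then one and the same linear form $\lambda$.

Thus $c=\sum_\lambda c_\lambda$, where $\xi_1-\lambda(\eta)$ runs over the linear factors of $f$. If $m=0$ we are done. Otherwise, $c_\lambda$ is obtained from $c$ by applying the spectral projector of $\lambda$ in any one of the three places. This projector is rational in $\eta$. So $c_\lambda$ admits a denominator depending only on $\eta_1$, and also one depending only on $\eta_2$. It is therefore polynomial, and it has the same homogeneity as $c$.

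Put $N_j=C_j-\lambda(\eta_j)$. Then $c_\lambda$ is killed by $N_1^m,N_2^m,N_3^m$ and by $N_1+N_2-N_3$. The ring $\C[N_1,N_2,N_3]/(N_1^m,N_2^m,N_3^m)$ is a tensor product of three $m$-dimensional irreducible $\mathfrak{sl}_2$-modules, with raising operator $N_1+N_2-N_3$. A raising operator maps onto all spaces of positive weight. Hence every monomial $N$ in the $N_j$ of degree $e>3(m-1)/2$ kills $c_\lambda$. By hypothesis, this includes all $e\ge k-2$.

If $e<k-2$, the component of $Nc_\lambda$ from blocks $k-1,k-1$ to block $0$ is a polynomial of negative degree $e+2-k$. So this component vanishes for every monomial $N$. Under a companion matrix, the last block generates $V$, and the coordinates of the first block generate $V^*$. It follows that $c_\lambda=0$, and so $Q_T=0$.

For optimality, let $k\ge2$ and let $m$ be the least integer with $3m>2k-2$. Then $k/2\le m<k$. Put $e=2m-k$. Since $3(e+1)>e+m+1$, there are forms $K_1,K_2,K_3$ of degree $e$ on the plane $\xi_1+\xi_2+\xi_3=0$, not all zero, with $\sum_j\xi_j^mK_j=0$. We may assume that $K_3\ne0$.

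Take $D=2$. Let $H_j$ be the trilinear differential expression, defined up to a divergence, with symbol $K_j\prod_{i\ne j}\eta_i^{k-m}$. Here $(\xi_i,\eta_i)$ stands for $(\partial_x,\partial_y)$ acting on the $i$-th argument. For $n=6$ consider the bivector of degree $k$
\[
\int\sum_{j=1}^3\theta_j\,\partial_x^m\partial_y^{k-m}\theta_{j+3}
+H_1(u^1,\theta_5,\theta_6)-H_2(\theta_4,u^2,\theta_6)+H_3(\theta_4,\theta_5,u^3).
\]
Its Schouten square is trilinear in $\theta_4,\theta_5,\theta_6$, with symbol proportional to $(\eta_1\eta_2\eta_3)^{k-m}\sum_j\xi_j^mK_j=0$. So it is Poisson. At $p=0$ the largest pole order is $m$.

The element $Q\theta_3$ is bilinear in $\theta_4,\theta_5$, with symbol $K_3(\eta_1\eta_2)^{k-m}$ of degree $k$. This is not a linear combination of $\xi_1^m\eta_1^{k-m}$ and $\xi_2^m\eta_2^{k-m}$, so $Q_T\ne0$. The pair $(\cC,Q_T)$ does not depend on the coordinates, and $Q_T=0$ for a constant bracket. Hence this bracket is not constant in any chart at $p$.
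\end{proof}

\section{Conclusions}

The flat connections of~\cite{cc} exist for all homogeneous local Poisson brackets, and in general no other constant combination is flat. Theorem~\ref{recon} reduces the local structure problem, for all $n$, $k$ and $D$, to the equations~\eqref{jacT} along a transversal.

We have not listed the solutions of~\eqref{jacT}. At a point where the symbol vanishes, the only transversal is a neighbourhood in $M$, and Theorem~\ref{recon} gives no information. Weinstein's theorem has the same limitation at a zero of a Poisson tensor. A complete list should not be expected. For any finite-dimensional Poisson structure $\pi$ and an additional central field $v$, the operator $v_x^k\,\pi^{ij}(u)$ is a homogeneous Poisson bracket of degree $k$ with zero symbol. Nonlocal homogeneous brackets are not covered by our arguments.

\end{document}
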